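\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\real}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\Vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Volume Comparison involving Scalar Curvature:\\
the Optimal Order of the Ricci Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is an absolute constant $c>0$ such that a complete
$n$-manifold with $R\ge n(n-1)$ and $Ric\ge n-1-c$ has volume at most that of
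the unit sphere. A product of spheres shows that $c$ cannot be $2$. Hence the
best constant $\epsilon_0(n)$ in the $n$-dimensional version of Bray's football
theorem satisfies $1-\epsilon_0(n)\asymp 1/n$.

The proof maps the manifold to the sphere by its first $n+1$ eigenfunctions. The
curvature bounds force the average Jacobian of this map to exceed one, while the
map covers the sphere essentially once. To get started we need to know that
nearly maximal volume produces $n+1$ eigenvalues near $n$, and we prove this with
constants which do not depend on the dimension.
\end{abstract}

\section{Introduction}

All manifolds in this paper are smooth and connected, of dimension $n\ge3$, and
$S^n$ is the unit sphere. By Bishop's theorem, a complete manifold with
$Ric\ge(n-1)g$ has no more volume than $S^n$. The trace of this hypothesis,
$R\ge n(n-1)$, gives no volume bound at all. One may then ask how much of the
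Ricci bound can be given up if the scalar curvature bound is kept. Let
$\epsilon_0(n)$ be the infimum of those $\epsilon\in(0,1]$ for which every
complete $(M^n,g)$ with
\[ R\ge n(n-1),\qquad Ric\ge\epsilon\,(n-1)g \]
satisfies $\Vol(M)\le\Vol(S^n)$.

The football theorem of Bray's thesis \cite{B} says that $\epsilon_0(3)<1$, and
gives a formula whose numerical value is about $0.1347$. Gursky and Viaclovsky
\cite{GV} proved that $\epsilon_0(3)\le\frac12$. Bray's argument applies the
Gauss--Bonnet theorem to isoperimetric surfaces, and he left the inequality
$\epsilon_0(n)<1$ for $n\ge4$ as a conjecture. Yuan \cite{Y} treated metrics
$C^2$-close to the round one, and Zhang \cite{Z} treated metrics which are
axisymmetric or have a Ricci upper bound. Kwong \cite{Kw} found an explicit
volume bound which agrees with the conjectured one to first order.

Jiang, Li and Wang \cite{JLW} recently proved the conjecture, using Perelman's
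entropy and a Ricci flow convergence theorem of Ma and Wang \cite{MW}. The case
of equality is settled in \cite{JLW} and \cite{FY}. The lower bound for
$1-\epsilon_0(n)$ in \cite{JLW} is governed by the smaller of two numbers. One
comes from \cite{MW}, and its dependence on $n$ is not estimated. The other is
$\frac n{n-1}e^{-1/n}-1$, which is of order $n^{-2}$. We find that the true order
is $n^{-1}$.

\begin{theorem}\label{T1}
There is a constant $c>0$, independent of $n$, such that if $(M^n,g)$ is complete
and
\[ R\ge n(n-1),\qquad Ric\ge(n-1-c)\,g, \]
then $\Vol(M)\le\Vol(S^n)$, with equality only if $M$ is isometric to $S^n$.
For every $n\ge4$ this is false with $c=2$, and
\[ \frac{c}{n-1}\ \le\ 1-\epsilon_0(n)\ <\ \frac{2}{n-1}. \]
\end{theorem}

In particular $\epsilon_0(n)\to1$. We do not determine $\epsilon_0(n)$ exactly;
a candidate is given in section \ref{conj}. No compactness argument is used, so a
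value of $c$ could be extracted from the proof, but it would be extremely small.

Theorem \ref{T1} rests on a second result. Let
$0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of $-\Delta$.

\begin{theorem}\label{T2}
There are constants $\eta_0>0$ and $C$, independent of $n$, such that if
$(M^n,g)$ is complete, $Ric\ge(n-1)g$, and $\Vol(M)\ge(1-\eta)\Vol(S^n)$ with
$0\le\eta\le\eta_0$, then
\[ \sum_{a=1}^{n+1}\left(\frac{\lambda_a}{n}-1\right)\le C\eta . \]
\end{theorem}

Round spheres of radius slightly less than one show that the right side has the
correct order. For fixed $n$, the connection between nearly maximal volume and
$\lambda_{n+1}$ being near $n$ is due to Colding \cite{Co} and Petersen \cite{P},
and was made quantitative by Aubry \cite{A}. From these papers we take the map by
eigenfunctions, the bundle $TM\oplus\real$, and the averaging of Hessian
estimates along geodesics. What is new in theorem \ref{T2} is that the whole sum
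is bounded, linearly and uniformly in $n$.

We set up the eigenfunction map in section \ref{tech}, and prove the volume bound
in section \ref{main} assuming theorem \ref{T2}. Sections \ref{small} and
\ref{exist} prove theorem \ref{T2}, and the example is in section \ref{est}.

\section{Eigenfunction Techniques}\label{tech}

Our manifolds are compact by Myers' theorem. We put
\[ N=n+1,\qquad v=\Vol(M)/\Vol(S^n),\qquad S=Ric-(n-1)g . \]
The symbols $\E$, $\Prob$ and $\|\cdot\|_p$ refer to the normalized volume
measure, and $\|\cdot\|=\|\cdot\|_2$. Tensors and matrices carry the
Hilbert--Schmidt norm. {\em The constants implied by $\lesssim$ and $O(\cdot)$
are absolute; they never depend on $n$.}

We will always have $Ric\ge\frac n2g$. The Bakry--\'Emery theorem \cite{BGL} then
gives the logarithmic Sobolev inequality
${\rm Ent}(f^2)\le\frac4n\|\nabla f\|^2$. We use three standard consequences:
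\begin{equation}\label{lsi}
\Var f\le\frac2n\|\nabla f\|^2,\qquad
\E[f^21_A]\lesssim\frac{\|f\|^2+\frac1n\|\nabla f\|^2}{\log(1/\Prob(A))},\qquad
\|\phi\|_4\lesssim\|\phi\|,
\end{equation}
where $\phi$ is any eigenfunction with eigenvalue at most $2n$. The second
follows from the entropy inequality applied to $1_A\log(1/\Prob(A))$, and the
third is hypercontractivity.

Let $m\le N$, and let $u=(u_1,\dots,u_m)$ consist of eigenfunctions for
$\lambda_1,\dots,\lambda_m$ with $\E\,u_au_b=\delta_{ab}/N$. On $S^n$ these would
be coordinate functions. Write $\lambda_a=n(1+\mu_a)$, regard $\mu$ as a diagonal
matrix, and let
\[ \sigma=\tr\mu,\qquad \mu_*=\max|\mu_a|,\qquad \Gamma_a=\nabla^2u_a+u_ag . \]
Define $J:TM\oplus\real\to\real^m$ by $J(X,t)=du(X)+tu$, and put
\[ Q=JJ^T=I+h,\qquad k=\sum_a du_a\otimes du_a-g,\qquad \omega=|u|^2-1 . \]
Then $\E h=\frac nN\mu$, and $\tilde h=J^TJ-I$ has blocks $k$,
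$\frac12\nabla\omega$, $\omega$. Hence
\begin{equation}\label{blocks}
|k|^2+\tfrac12|\nabla\omega|^2+\omega^2=|\tilde h|^2=|h|^2+N-m .
\end{equation}

In this section we assume that $S=S_0+S_1$, where
\begin{equation}\label{split}
S_1\ge0,\qquad \tr S_0=0,\qquad |S_0|\le cn,
\end{equation}
and that either $S_0=0$ (in which case we take $c=0$) or $m=N$. We have
\[ \nabla Q_{ab}=\Gamma_a\nabla u_b+\Gamma_b\nabla u_a,\qquad
\tr\Gamma_a=-n\mu_au_a,\qquad \dv\Gamma_a=(S-n\mu_a)\nabla u_a . \]
With $Q'=Q-2uu^T$, these give the Bochner formula
\begin{equation}\label{bochner}
\frac1{2n}\Delta Q=B+\frac1nJS_0J^T-\frac12(\mu Q'+Q'\mu),\qquad
B_{ab}=\frac1n\big(\ip{\Gamma_a,\Gamma_b}+S_1(\nabla u_a,\nabla u_b)\big).
\end{equation}
The matrix $B$ is nonnegative. We measure the distance from the round sphere by
\[ \G=\E\tr B,\qquad \D=\G+|\mu|^2 . \]
Averaging the trace of equation \ref{bochner} gives
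\begin{equation}\label{trace}
\frac{n-1}N\,\sigma+\frac nN|\mu|^2=\G+\frac1n\E\ip{S_0,k}.
\end{equation}

\begin{lemma}\label{L1}
For every Lipschitz $\chi:M\to[0,1]$,
\begin{equation}\label{test}
\frac1{2n}\E\ip{\nabla(\chi h),\nabla h}+\E\chi\ip{h,B}
=-\frac1n\E\chi\ip{S_0,k}+O\big((c+\mu_*)\|h\|^2+|\mu|\,\|h\|\big).
\end{equation}
If $c+\mu_*$ is less than a suitable absolute constant, then
$\|h\|^2+\frac1n\|\nabla h\|^2\lesssim\D$.
\end{lemma}
{\em Proof.} Pair equation \ref{bochner} with $\chi h$. Since
$J^ThJ=\tilde h+\tilde h^2$, we have
$\ip{h,JS_0J^T}=\ip{S_0,k}+O(cn|h|^2)$. The last term of equation \ref{bochner}
contributes $\tr(\mu h)+\tr(\mu h^2)-2\ip{hu,\mu u}$. This is
$O(|\mu||h|+\mu_*|h|^2)$ because $|u|^2\le1+|h|$. Equation \ref{test} follows.

Now let $\chi$ be a nondecreasing function of $|h|$ which is $0$ for $|h|\le1$
and $1$ for $|h|\ge2$. Then $\ip{\nabla(\chi h),\nabla h}\ge\chi|\nabla h|^2$ and
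$\chi|\ip{S_0,k}|\le cn|h|^2$. Also $\ip{h,B}\ge-\tr B$, since $h\ge-I$. Where
$|h|\le2$ we have $|\nabla h|^2\le12|\Gamma|^2$. Thus
\[ \tfrac1n\|\nabla h\|^2\lesssim\G+(c+\mu_*)\|h\|^2+|\mu|\,\|h\| , \]
and we conclude with the Poincar\'e inequality
$\|h\|^2\le|\mu|^2+\frac2n\|\nabla h\|^2$. \qed

The next lemma controls traces without losing a factor of $\sqrt n$. Its proof is
the argument of De Lellis and Topping \cite{DT}.

\begin{lemma}\label{L2}
Let $\psi=\frac12\Delta\omega$. Then
\begin{equation}\label{cons}
\dv k=\tfrac12d\psi,\qquad
\sum_au_a\Gamma_a=\tfrac12\nabla^2\omega-k+\omega g,
\end{equation}
\begin{equation}\label{schur}
\|\psi\|^2+\|\nabla^2\omega\|^2+n\|\nabla\omega\|^2+n^2\Var\omega\lesssim\|k\|^2 .
\end{equation}
\end{lemma}
{\em Proof.} The identities follow by differentiating, using
$\psi=\sum(|\nabla u_a|^2-\lambda_au_a^2)$. The first one gives
$\|\psi\|^2=\E\ip{k,\nabla^2\omega}$. Since $Ric\ge0$, we have
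$\|\nabla^2\omega\|\le\|\Delta\omega\|=2\|\psi\|$. Hence $\|\psi\|\le2\|k\|$, and
the rest follows from $\lambda_1\ge n/2$. \qed

\section{Proof of the Volume Comparison Theorem Assuming Theorem \ref{T2}}
\label{main}

The idea is that the round metric maximizes total scalar curvature to second
order in the transverse traceless directions. We will recover this second
variation from the map $u$, although $g$ need not be close to the round metric in
any pointwise sense.

Suppose that $M$ satisfies the curvature bounds of theorem \ref{T1} and that
$v\ge1$. We must show that $M$ is $S^n$ if $c$ is small enough. The metric
$(1-\frac c{n-1})g$ has Ricci curvature at least $n-1$, and its volume is at
least $(1-c)v\Vol(S^n)$. Applying Bishop's theorem and theorem \ref{T2} to it,
and taking $m=N$, we get
\[ v\le(1-c)^{-1},\qquad \sum_a|\mu_a|\lesssim c . \]
The tensor $S+cg$ is nonnegative, and its trace is at least $cn$ {\em by the
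scalar curvature bound}. Therefore
\[ S_0=cn\,\frac{S+cg}{\tr(S+cg)}-cg \]
satisfies condition \ref{split}. Since $S_0\ge-cg$, we have
$\E\ip{S_0,k}=\E\ip{S_0,g+k}\ge-2cn$. So equation \ref{trace} gives
$\D\lesssim c$. If $\D=0$ then $\Gamma_1=0$, and $M$ is $S^n$ by Obata's theorem.
We assume $\D>0$ and look for a contradiction.

In this section $o(1)$ is a quantity bounded in absolute value by a function of
$c$ alone which tends to zero with $c$, and $o(X)$ means $o(1)X$. Let
$w=N\omega$. Then $\E w=0$, and section \ref{tech} gives
\begin{equation}\label{basic}
\|h\|^2+\|w\|^2+\|\psi\|^2+\|\nabla^2\omega\|^2
+\tfrac1n\big(\|\Gamma\|^2+\|\nabla h\|^2+\|\nabla w\|^2\big)\lesssim\D,
\qquad \sigma=o(\sqrt\D).
\end{equation}

\subsection*{The trace of $h$}

Put $q=n\ip{\mu u,u}$ and $q_0=q-\E q$, so that $\E q=\frac nN\sigma$ and
$\tr h=\psi+w+q$. Define
\[ \tau=\psi+w+\big(1+\tfrac2N\big)q_0=\tr h-\E q+\tfrac2Nq_0 , \]
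and let $\tau_\delta$ be $\tau$ truncated to $[-\delta,\delta]$.

\begin{lemma}\label{L3}
We have $\|q\|^2+\frac1n\|\nabla q\|^2+|\mu|^2=o(\D)$, and so
$\G=(1-o(1))\D$. Also $\|\tau\|_1=o(\sqrt\D)$, and
$\frac1n\|\nabla\tau_\delta\|^2\lesssim(\delta+o(1))\D$ for every $\delta>0$.
\end{lemma}
{\em Proof.} Direct calculation gives
\[ (\tfrac12\Delta+N)q_0=n\tr(\mu h)-n^2|\mu u|^2,\qquad
|\nabla q|^2=4n^2\ip{Q\mu u,\mu u}-4q^2 . \]
By the last of inequalities \ref{lsi}, $|\mu u|^2$ has $L^2$ norm
$O(|\mu|^2/n)$. Hence
\begin{equation}\label{qeq}
\|(\tfrac12\Delta+N)q_0\|\lesssim n\D,\qquad
\frac1{4n}\|\nabla q\|^2+\frac1n\|q\|^2=\frac nN|\mu|^2+O(\D^{3/2}).
\end{equation}
In particular $\|q\|^2+\frac1n\|\nabla q\|^2+\|\tau\|^2\lesssim\D$.

The trace of equation \ref{bochner} is
$\frac1{2n}\Delta\tr h=\tr B+\frac1n\ip{S_0,k}-\sigma-\tr(\mu h)+\frac2nq$.
The term $\frac2Nq_0$ in $\tau$ cancels the last term, leaving
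\[ \tfrac1{2n}\Delta\tau=\tr B+f+\mbox{constant},\qquad
\|f\|\lesssim c\sqrt\D+\D=o(\sqrt\D). \]
Multiplying by $\tau_\delta-\E\tau_\delta$ gives the bound on
$\nabla\tau_\delta$. We have $\E\tau=0$ and
$\|\tau-\tau_\delta\|_1\lesssim\D/\delta$. So the Poincar\'e inequality, with
$\delta=\D^{1/4}$, gives $\|\tau\|_1=o(\sqrt\D)$.

Next apply the second of inequalities \ref{lsi} to $q_0$ on the set
$\{|q_0|>K\sqrt\D\}$. For large $K$ we find
\[ |\E\,\tau q_0|\lesssim K\sqrt\D\,\|\tau\|_1+\D/\sqrt{\log K}, \]
so $\E\,\tau q_0=o(\D)$. Since $\psi+w=(\frac12\Delta+N)\omega$,
\[ \big(1+\tfrac2N\big)\|q_0\|^2
=\E\,\tau q_0-\E\,\omega(\tfrac12\Delta+N)q_0=o(\D). \]
The first of equations \ref{qeq} now gives $\|\nabla q\|^2=o(n\D)$, and the
second gives $|\mu|^2=o(\D)$. \qed

\subsection*{The cutoff}

Let $\varrho=(|h|^2+w^2+q^2+\tau_1^2)^{1/2}$, so that
$\|\varrho\|^2+\frac1n\|\nabla\varrho\|^2\lesssim\D$. Let $\Lambda=\log(1/c)$.
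Take $\chi=1$ where $\varrho\le\Lambda^{-1/4}$, take $\chi=0$ where
$\varrho\ge\Lambda^{-1/8}$, and let $\chi$ be linear in $\log\varrho$ in between.
Then $\varrho|\nabla\chi|\le8|\nabla\varrho|/\log\Lambda$.

By Chebyshev's inequality $\Prob(\chi<1)\lesssim\Lambda^{1/2}\D$, which is less
than $\sqrt c$. The second of inequalities \ref{lsi} improves this to
$\Prob(\chi<1)\lesssim\Lambda^{-1/2}\D$. Using Cauchy--Schwarz for the last
estimate, we have
\begin{equation}\label{cut}
\Prob(\chi<1)=o(\D),\qquad \|\varrho\nabla\chi\|^2=o(n\D),\qquad
\E|\nabla\chi|=o(\sqrt n\,\D).
\end{equation}
On the set $\Omega=\{\chi>0\}$ we have $\varrho=o(1)$, all singular values of $J$
are $1+o(1)$, and $|\tr h|+|\psi|\lesssim\varrho+|\sigma|$. Lemma \ref{L3}, with
$\delta=\Lambda^{-1/8}$, gives
\begin{equation}\label{ongood}
\E\,1_\Omega\Big[(\tr h)^2+(\psi+w)^2+\tfrac1n|\nabla\tr h|^2\Big]=o(\D).
\end{equation}
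Define
\[ {\cal A}=\frac1n\E\chi|\nabla h|^2,\qquad
\G_\chi=\frac1n\E\chi|\Gamma|^2,\qquad
{\cal K}=\E\chi\big(|k|^2-\tfrac12w^2+\omega^2\big). \]
In equation \ref{test}, the terms containing $\nabla\chi$ or $B$ are $o(\D)$, and
so is the error term. Also
$\frac1n\E(1-\chi)|\ip{S_0,k}|\le c\|h\|\,\Prob(\chi<1)^{1/2}=o(\D)$. Hence
equation \ref{trace} becomes
\begin{equation}\label{sigma}
\frac{n-1}N\,\sigma=\G-\frac12{\cal A}+o(\D).
\end{equation}

\subsection*{The second variation}

\begin{lemma}\label{L4}
$\G_\chi=\frac34{\cal A}+\frac{n-1}{2n}{\cal K}+o(\D)$, and
$\G_\chi\le\frac94{\cal A}+o(\D)$.
\end{lemma}
{\em Proof.} Write $\partial_a$ for differentiation along $\nabla u_a$, and sum
over repeated indices. Solving the formula for $\nabla Q$ gives
\[ \Gamma_a(\nabla u_b,\nabla u_i)
=\tfrac12(\partial_bh_{ai}+\partial_ih_{ab}-\partial_ah_{bi}). \]
Squaring and summing proves the second claim. It also shows that
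\[ \G_\chi=\tfrac34{\cal A}-\tfrac1{2n}{\cal I}+o(\D),\qquad
{\cal I}=\E\chi\,\partial_ah_{bi}\,\partial_bh_{ai}. \]
So we need to prove that ${\cal I}=-(n-1){\cal K}+o(n\D)$.

Let $Y_i=\partial_ah_{ai}$. We integrate the divergence of
$\chi h_{bi}(\partial_bh_{ai}\nabla u_a-Y_i\nabla u_b)$, using
\[ [\nabla u_a,\nabla u_b]=u_a\nabla u_b-u_b\nabla u_a
+\Gamma_b\nabla u_a-\Gamma_a\nabla u_b . \]
The result is
\begin{align*}
{\cal I}={}&\E\chi\big[\,|Y|^2-(\lambda_b-1)u_bh_{bi}Y_i
+(\lambda_a-1)u_ah_{bi}\partial_bh_{ai}\big]\\
&+O\Big(\E\chi|h||\Gamma||\nabla h|+\E|h||\nabla\chi|(|\nabla h|+|Y|)\Big).
\end{align*}
We have $Y_i=\frac12\partial_i\tr h-n\mu_iu_i+\ip{\Gamma_i,k}$. So
$\E1_\Omega|Y|^2=o(n\D)$ by equation \ref{ongood} and lemma \ref{L3}. It follows
from estimates \ref{basic} and \ref{cut} that the error term is $o(n\D)$.

Since $hJ=J\tilde h$, we have $|hu|\lesssim|\nabla\omega|+|\omega|$ on $\Omega$.
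Thus $\E\chi|nhu|^2\lesssim n\D$. Also $\|n\mu u\|^2=o(n\D)$. Hence the first two
terms in the bracket contribute $o(n\D)$, and in the third we may replace
$\lambda_a$ by $n$. What remains is $n-1$ times the average of
\[ \chi u_ah_{bi}\partial_bh_{ai}
=\chi\ip{u_a\Gamma_a,\ h_{bi}\,du_b\otimes du_i}
+\tfrac12\chi h_{bi}\Gamma_i(\nabla u_b,\nabla\omega). \]
The last term has average $o(\D)$, because $|h|=o(1)$ on $\Omega$ and
$\|\Gamma\|\,\|\nabla\omega\|\lesssim\D$. In the other term,
$h_{bi}\,du_b\otimes du_i=k+O(|h|^2)$, and $\|u_a\Gamma_a\|^2\lesssim\D$ by
equation \ref{cons}. Therefore
\[ \frac{\cal I}{n-1}=\E\chi\ip{k,\tfrac12\nabla^2\omega-k+\omega g}+o(\D). \]
Integrating by parts twice with $\dv k=\frac12d\psi$ gives
$\E\chi\ip{k,\nabla^2\omega}=\E\chi\psi^2+o(\D)$. Here the cutoff terms are
$O(\|\varrho\nabla\chi\|\,\|\nabla\omega\|)$, since $|\sigma|\le\varrho$ wherever
$\nabla\chi\ne0$. Finally $\tr k=\tr h-\omega$, and equation \ref{ongood} lets us
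replace $\tr h$ by $0$ and $\psi$ by $-w$. \qed

Near $\overline\Omega$ the map $\hat u=u/|u|$ is a local diffeomorphism into
$S^n$, with Jacobian ${\cal J}=|\det J|/|u|^N$. On $\Omega$,
\[ \log{\cal J}=\tfrac12(\tr h-w)-\tfrac14|h|^2+\tfrac N4\omega^2+O(\varrho^3), \]
and in particular ${\cal J}=1+o(1)$. We exponentiate, and use estimates \ref{cut}
and \ref{ongood} together with $\E(\tr h-w)=\frac nN\sigma$. This gives
\[ \E\chi{\cal J}=1+\frac n{2N}\sigma
+\E\chi\big(\tfrac18w^2-\tfrac14|h|^2+\tfrac N4\omega^2\big)+o(\D). \]
Integration by parts shows that
$\frac12\E\chi|\nabla\omega|^2=-\E\chi\omega\psi+o(\D)=N\E\chi\omega^2+o(\D)$. So
by equation \ref{blocks}, the average on the right is $-\frac14{\cal K}+o(\D)$.
When we substitute equation \ref{sigma} and lemma \ref{L4}, the quantity
${\cal K}$ cancels:
\begin{equation}\label{gain}
\E\chi{\cal J}=1+\frac n{2(n-1)}\Big(\G-\G_\chi+\frac14{\cal A}\Big)+o(\D)
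\ \ge\ 1+\frac\D{18}-o(\D).
\end{equation}
The inequality uses $\G\ge\G_\chi$ and the second part of lemma \ref{L4}.

\subsection*{The multiplicity of $\hat u$}

For $z\in S^n$ let $\nu(z)=\sum_{\hat u(y)=z}\chi(y)$. This function is
Lipschitz. With respect to the normalized measure on $S^n$, the area formula
gives
\[ \int\nu=v\,\E\chi{\cal J}\le1+o(1),\qquad
\int|\nabla\nu|\lesssim\E|\nabla\chi|=o(\sqrt n\,\D). \]
The value of $\nu$ is an integer outside the set $\hat u(\{0<\chi<1\})$, which
has measure $o(1)$. By Markov's inequality, $\nu\le1$ on a set of measure at least
$\frac13$. The Cheeger constant of $S^n$ is comparable to $\sqrt n$, so
\[ \int(\nu-1)_+\lesssim n^{-1/2}\int|\nabla\nu|=o(\D). \]
Hence $v\,\E\chi{\cal J}\le1+o(\D)$. Since $v\ge1$ and $\D>0$, this contradicts
inequality \ref{gain} once $c$ is less than an absolute constant. \qed

\section{A Bound on the Eigenvalues near $n$}\label{small}

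In this section and the next we assume the hypotheses of theorem \ref{T2}. Then
$\mu_a\ge0$ by Lichnerowicz's theorem, and we take $S_0=0$. Let $\kappa>0$ be a
small absolute constant, chosen below, and let $m\le N$ be the largest integer
with $\mu_m\le\kappa$, or $m=0$ if there is none. We first bound
$\sigma=\mu_1+\cdots+\mu_m$. In the next section we show that $m=N$.

\begin{lemma}\label{L5}
If $\kappa$ is small enough, then $\sigma\lesssim\eta$.
\end{lemma}

The volume deficit limits how much information the heat flow can lose, while each
$\mu_a>0$ causes a steady loss. The link between volume and the entropy of the
heat kernel is due to Ni \cite{Ni}. The Fisher metric $G_t$ below is the tensor
used in the recent work of Ge \cite{Ge} on volume growth; see also \cite{CK}.

\medskip\noindent
{\em Proof.} We work on the cone $(0,\infty)\times M$ with metric $dr^2+r^2g$,
which has nonnegative Ricci curvature. Let $\gamma$ be the probability measure
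with density $e^{-r^2/2}/(v(2\pi)^{N/2})$, and let $L=\Delta-r\partial_r$. Let
$T_t=e^{tL}$ have kernel $p_t(x,y)$ with respect to $\gamma$. The completed cone
is an $RCD(0,N)$ space \cite{Ke}, so with the measure $\gamma$ it is an
$RCD(1,\infty)$ space \cite{AGS}. Hence it satisfies the Poincar\'e and reverse
Poincar\'e inequalities \cite{AGS,BGL}
\[ \Var_\gamma f\le\int|\nabla f|^2d\gamma,\qquad
|\nabla T_tf|^2\le\beta(t)\,T_t(f^2),\qquad \beta(t)=\frac1{e^{2t}-1}. \]
The eigenfunctions of $L$ are products of an eigenfunction of $M$, a power
$r^\alpha$ with $\alpha=0$ or $\alpha\ge1$, and a polynomial in $r^2$. They span a
dense subspace of each $L^p(\gamma)$, $p<\infty$. Their gradients are bounded
near the vertex and $N\ge4$, so the integrations by parts below have no boundary
terms.

Put $\xi_t(x,y)=\nabla_x\log p_t(x,y)$, and define $D_t$ by
\[ G_t(x)=\int\xi_t\otimes\xi_t\ p_t(x,y)\,d\gamma(y)=\beta(t)\,(I-D_t(x)). \]
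The reverse Poincar\'e inequality says that $0\le D_t\le I$.

\medskip\noindent
{\em The upper bound for $D_t$.} Let $\pi_t=p_t\,\gamma\otimes\gamma$ and
$H(t)=\int\log p_t\,d\pi_t$. Since $T_t$ is Hilbert--Schmidt, $H$ is finite and
tends to zero as $t\to\infty$. Its derivative is $-\int\tr G_t\,d\gamma$.

Let $\vartheta=1-e^{-2t}$, and let $\tilde d$ be the distance from the dilated
point $e^{-t}x$ to $y$. If $x'$ and $y'$ are the projections to $M$, then
\[ \tilde d^2=e^{-2t}r(x)^2+r(y)^2-2e^{-t}r(x)r(y)\cos d(x',y'). \]
By Laplacian comparison, $f(y)=r(y)\cos d(x',y')$ satisfies $Lf\ge-f$. So
$T_tf\ge e^{-t}f$, and since $\int r^2d\gamma=N$ we get
$\int\tilde d^2d\pi_t\le N\vartheta$. Bishop's inequality on $M$ gives
$\int e^{-\tilde d^2/2\vartheta}\,d{\Vol}(y)\le(2\pi\vartheta)^{N/2}$.

Now compare the measure $p_t(x,\cdot)\gamma$ with
$e^{-\tilde d^2/2\vartheta}d{\Vol}$ by Jensen's inequality, and average over $x$.
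We find
\[ H(t)\ \ge\ -\frac N2-\frac N2\log(2\pi\vartheta)
+\log\big(v(2\pi)^{N/2}\big)+\frac N2\ =\ \log v+N\int_t^\infty\beta . \]
Letting $t\to0$,
\begin{equation}\label{budget}
\int_0^\infty\beta(t)\int\tr D_t\,d\gamma\,dt\ \le\ -\log v\ \le\ 2\eta .
\end{equation}

\medskip\noindent
{\em The lower bound for $D_t$.} For $a\le m$ let $U_a$ be the multiple of
$r^{\alpha_a}u_a$ with unit norm in $L^2(\gamma)$, where
$\alpha_a(\alpha_a+n-1)=\lambda_a$. Then $LU_a=-\alpha_aU_a$, and
$\delta_a=\alpha_a-1$ lies between $\mu_a/2$ and $\mu_a$. Let
$\hat Q_{ab}=\ip{\nabla U_a,\nabla U_b}$. Bochner's formula gives
$\int|\nabla^2U_a|^2d\gamma\le\alpha_a\delta_a$. It also gives the matrix
inequality $L\hat Q\ge-(\delta\hat Q+\hat Q\delta)$. Pairing this with
$\hat Q\ge0$, we get
\[ \int|\nabla\hat Q|^2d\gamma\le2\int\tr(\delta\hat Q^2)\,d\gamma
\le4\sigma+4\kappa\int|\hat Q-I|^2d\gamma . \]
So by the Poincar\'e inequality,
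\begin{equation}\label{conegram}
\int|\hat Q-I|^2d\gamma\lesssim\sigma .
\end{equation}

Fix $t\ge1$ and one of these functions $U=U_a$, and drop the index. For
eigenfunctions $\phi_\pm$ of $L$, put $f_-=T_s\phi_-$, $f_+=T_{t-s}\phi_+$ and
$\Theta(s)=\int Uf_-f_+\,d\gamma$. Integration by parts gives
\begin{align*}
\Theta'&=\int\ip{\nabla U,f_-\nabla f_+-f_+\nabla f_-}\,d\gamma,\\
\Theta''&=\alpha^2\Theta-4\mathcal R(s),\qquad
\mathcal R(s)=\int\nabla^2U(\nabla f_-,\nabla f_+)\,d\gamma .
\end{align*}
(Second order equations of this kind are familiar for Schr\"odinger bridges
\cite{Cf}.) Let $\Phi(x,y)=\phi_-(x)\phi_+(y)$ and
$\xi_U(x,y)=\ip{\xi_t(x,y),\nabla U(x)}$. Then
\[ \Theta(0)=\int U(x)\Phi\,d\pi_t,\quad \Theta(t)=\int U(y)\Phi\,d\pi_t,\quad
\Theta'(0)=2\int\xi_U\Phi\,d\pi_t-\alpha\Theta(0). \]
Solving the differential equation for $\Theta'(0)$, we get
\[ \int(\xi_U-Z)\Phi\,d\pi_t
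=2\int_0^t\frac{\sinh\alpha(t-s)}{\sinh\alpha t}\,\mathcal R(s)\,ds,\qquad
Z=\frac{\alpha\,(U(y)-e^{-\alpha t}U(x))}{2\sinh\alpha t}. \]
Here $\mathcal R(s)$ is the integral of
$\Phi(x,y)\,\nabla^2U(z)(\xi_s(z,x),\xi_{t-s}(z,y))$ against the measure
$p_s(z,x)p_{t-s}(z,y)\,\gamma^{\otimes3}$. In this form the identity is linear in
$\Phi$, so it holds for finite sums of such products, and these are dense in
$L^2(\pi_t)$. Given $z$, the points $x$ and $y$ are independent. Since
$G_s\le\beta(s)I$, Cauchy--Schwarz gives
\[ |\mathcal R(s)|\le\sqrt{\beta(s)\beta(t-s)}\
\|\nabla^2U\|_{L^2(\gamma)}\,\|\Phi\|_{L^2(\pi_t)} . \]
The ratio of hyperbolic sines is at most $e^{-s}$, and
$\int_0^te^{-s}\sqrt{\beta(s)\beta(t-s)}\,ds\lesssim e^{-t}$. Hence
$\int(\xi_U-Z)^2d\pi_t\lesssim\beta(t)\delta$, with a constant independent of
$t$.

Direct calculation gives
$\int\xi_UZ\,d\pi_t=\int Z^2d\pi_t=\alpha^2/(e^{2\alpha t}-1)$, which is at most
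$\alpha^2e^{-2\delta t}\beta(t)$. So $Z$ is orthogonal to $\xi_U-Z$. If
$2\kappa t\le1$, it follows that
\[ \int D_t(\nabla U,\nabla U)\,d\gamma
=\alpha-\frac1{\beta(t)}\int\xi_U^2\,d\pi_t
\ \ge\ \alpha-\alpha^2e^{-2\delta t}-O(\delta)\ \ge\ (t-O(1))\,\delta . \]
We now sum over $a$. The tensor $\sum dU_a\otimes dU_a$ has the same nonzero
eigenvalues as $\hat Q$, and $|D_t|^2\le\tr D_t$. Thus
\[ \sum_aD_t(\nabla U_a,\nabla U_a)\le\tr D_t+|D_t|\,|\hat Q-I|
\le2\tr D_t+|\hat Q-I|^2 . \]
By inequality \ref{conegram}, there is an absolute constant $C_1$ such that
\[ (t-C_1)\,\sigma\le4\int\tr D_t\,d\gamma\qquad\mbox{for }1\le t\le1/(2\kappa). \]
Choose $\kappa\le1/(2C_1+4)$, and also small enough for lemma \ref{L1}.
Integrating over $C_1+1\le t\le C_1+2$ and using inequality \ref{budget} proves
the lemma. \qed

\section{Existence of $n+1$ Eigenvalues near $n$}\label{exist}

We finish the proof of theorem \ref{T2} by showing that $m=N$ when $\eta_0$ is
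small. Suppose instead that $j=N-m\ge1$. Then every nonzero eigenvalue after
$\lambda_m$ exceeds $n(1+\kappa)$. On $M\times M$ let
\[ F(x,y)=\cos d(x,y),\qquad \rho(x,y)=F(x,y)-\ip{u(x),u(y)} . \]
We will show that $F$ is nearly an eigenfunction in $y$ with eigenvalue $n$, so
that it is nearly a combination of $u_1,\dots,u_m$. This is impossible, because
its gradient points in all directions.

Let $\mathcal L$ be the probability measure on geodesic segments for which the
initial unit vector has the Liouville distribution, and the length $r\in[0,\pi]$
is independent with density proportional to $\sin^{n-1}r$. Identify almost every
pair $(x,y)$ with its minimizing geodesic. By Bishop's inequality, the normalized
volume of $M\times M$ becomes $v^{-1}\theta\mathcal L$, where
\begin{equation}\label{bishop}
0\le\theta\le1,\qquad \int(1-\theta)\,d\mathcal L=1-v\le\eta .
\end{equation}

\begin{lemma}\label{L6}
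We can write $\rho=\rho_1+\rho_2$ with $\|\rho_1\|_1\lesssim\eta/n$ and
$\|\rho_2\|\lesssim\sqrt j/n$. Moreover $\E F\lesssim\sqrt{\eta j}/n$.
\end{lemma}
{\em Proof.} By equation \ref{trace} and lemma \ref{L5}, $\D\lesssim\eta$. Then
$\|k\|^2\lesssim j$ by lemma \ref{L1} and equation \ref{blocks}.

Let $z(t)$ be the value of $u$ along a unit speed geodesic with velocity $X$. Put
\[ f=z''+z=\Gamma(X,X),\qquad \phi=|z|^2-m/N,\qquad
\zeta=\ip{z,f}=\Big(\sum u_a\Gamma_a\Big)(X,X). \]
The geodesic flow preserves the Liouville measure, so the distributions of these
quantities do not depend on $t$. For a symmetric form $A$, the mean of $A(X,X)^2$
over unit vectors is $(2|A|^2+(\tr A)^2)/(n(n+2))$. The trace of
$\sum u_a\Gamma_a$ is $-n\ip{\mu u,u}$, which has $L^2$ norm $O(\sigma)$. Also
$\E\omega=-j/N$. So lemma \ref{L2} gives, for the Liouville measure,
\[ \E|f|^2\lesssim\eta/n,\qquad \E(\phi^2+\phi'^2+\zeta^2)\lesssim j/n^2,\qquad
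\E\phi=\E\phi'=0,\qquad \E\zeta=-\sigma/N . \]

Variation of parameters gives
\begin{align*}
\ip{z(0),z(r)}&=\Big(\frac mN+\phi(0)\Big)\cos r+\frac12\phi'(0)\sin r
+\int_0^r\sin(r-t)\ip{z(0),f(t)}\,dt,\\
z(0)&=z(t)\cos t-z'(t)\sin t+\int_0^tf(s)\sin s\,ds .
\end{align*}
Since $|z'|^2=\frac12\phi''+|z|^2-\zeta$, we have
$\ip{z',f}=\phi'+\frac14\phi'''-\frac12\zeta'$. We substitute the second formula
into the first. The coefficient $\sin(r-t)\sin t$ of $\ip{z',f}$ vanishes at both
endpoints, so we can integrate by parts to get
\[ \cos r-\ip{z(0),z(r)}=\frac jN\cos r+\ell
+O\Big(\int_0^\pi|f|^2dt\Big). \]
Here $\ell$ is a linear combination of endpoint values and weighted integrals of
$\phi$, $\phi'$ and $\zeta$, with bounded coefficients which depend only on $r$
and $t$.

Under $\mathcal L$, the function $\cos r$ has mean zero and variance $1/N$. Let
$\rho_2$ be $\frac jN\cos r+\ell$ minus its $\mathcal L$-mean, and let $\rho_1$ be
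the rest. Then $\int|\rho_1|d\mathcal L\lesssim\eta/n$ and
$\int\rho_2^2\,d\mathcal L\lesssim j/n^2$. By condition \ref{bishop} the same
bounds hold on $M\times M$, and
\[ |\E\rho_2|=v^{-1}\Big|\int(1-\theta)\rho_2\,d\mathcal L\Big|
\lesssim\sqrt{\eta j}/n . \]
Finally, $\E F=\E\rho$ because $\E u=0$. \qed

From now on all derivatives act on $y$. For a measure in $y$, the norm
$\|\cdot\|_1$ means total variation averaged over $x$. By Laplacian comparison,
$(\Delta+n)F$ is a nonnegative measure of mass $n\bar F(x)$, where a bar denotes
the average in $y$. In particular $\bar F\ge0$. The function
$(\Delta+n)\ip{u(x),u(y)}$ has $L^2$ norm at most $\sigma$. Hence
\[ \|(\Delta+n)\rho\|_1\lesssim\sqrt{\eta j},\qquad
\|\bar\rho_2\|_1=\|\bar F-\bar\rho_1\|_1\lesssim\sqrt{\eta j}/n . \]

Let $\mathcal T=e^{s(\Delta+n)/n}$ for some $s>0$, and let $\Pi$ be the orthogonal
projection onto the span of $u_1,\dots,u_m$. The operator $\mathcal T$ has norm
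$e^s$ on $L^1$, so
\[ \|\rho-\mathcal T\rho\|_1+\|\mathcal T\rho_1\|_1+\|\mathcal T\bar\rho_2\|_1
\lesssim e^s\sqrt{\eta j}/n . \]
The gap after $\lambda_m$ gives
\[ \|\mathcal T(\rho_2-\bar\rho_2-\Pi\rho_2)\|\lesssim e^{-\kappa s}\sqrt j/n . \]
Also $\|(\Delta+n)\mathcal T\Pi\rho_2\|\le n\mu_*\|\rho_2\|\lesssim\eta\sqrt j$.
Therefore $W=\rho-\mathcal T\Pi\rho_2$ satisfies
\[ n\|W\|_1+\|\Delta W\|_1\lesssim\iota\sqrt j,\qquad
\iota=e^s\sqrt\eta+e^{-\kappa s}. \]
Let $A=\{|W|\le\sqrt j/n\}$. Its complement has measure $O(\iota)$. Pairing
$\Delta W$ with $W$ truncated at $\pm\sqrt j/n$ gives
\begin{equation}\label{Wsmall}
\E\,1_A\big(|\nabla W|^2+W^2\big)\lesssim\iota\,j/n .
\end{equation}

For each $x$, the function $F-W$ is a linear combination of the $u_a$. So
$(\nabla F,F)$ and $(\nabla W,W)$ have the same projection onto the kernel of $J$
at $y$, which has dimension at least $j$. If $x=\exp_y(rX)$ along a minimizing
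geodesic, then $(\nabla F,F)=(X\sin r,\cos r)$. Under $\mathcal L$, now based at
$y$, this vector is uniformly distributed on the unit sphere of
$T_yM\oplus\real$.

The squared length of its projection onto a subspace of dimension $j'$ has mean
$j'/N$ and second moment at most $3(j'/N)^2$. By the Paley--Zygmund inequality it
is at least $j'/(2N)$ with probability at least $\frac1{12}$. So by condition
\ref{bishop}, the left side of inequality \ref{Wsmall} is at least
\[ \Big(\frac1{12}-\eta-O(\iota)\Big)\frac j{2N}. \]
Choosing first $s$ large and then $\eta_0$ small, both absolute, we have a
contradiction. Hence $m=N$, and lemma \ref{L5} gives theorem \ref{T2}. \qed

\section{Estimates for $\epsilon_0(n)$}\label{est}

Section \ref{main} shows that $1-\epsilon_0(n)\ge c/(n-1)$. For the other
direction, let $n\ge4$ and $0<\epsilon\le1$. Consider $S^2\times S^{n-2}$, where
the second factor is round with Ricci curvature $\epsilon(n-1)$, and the first is
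round with Ricci curvature $\frac12(n-1)(n-(n-2)\epsilon)$. Then $R=n(n-1)$ and
$Ric\ge\epsilon(n-1)g$. Since $\Vol(S^n)=\frac{2\pi}{n-1}\Vol(S^{n-2})$, the
volume ratio is
\[ v_n(\epsilon)=\frac4{n-(n-2)\epsilon}
\left(\frac{n-3}{(n-1)\epsilon}\right)^{\frac{n-2}2}. \]
This function is strictly decreasing on $(0,1]$, and $v_n(1)\le1$ by Bishop's
theorem. At $\epsilon=1-\frac2{n-1}$ the Ricci lower bound is $n-3$, and
\[ v_n(\epsilon)=\frac{2n-2}{2n-3}>1 . \]
Let $\epsilon_*(n)$ be the root of $v_n(\epsilon)=1$ in $(0,1]$. Then
\[ \epsilon_0(n)\ge\epsilon_*(n)>1-\frac2{n-1}, \]
which completes the proof of theorem \ref{T1}. \qed

\section{Conjectures}\label{conj}

We expect that the products above take the place of Bray's footballs in higher
dimensions.

\begin{conjecture}
For every $n\ge4$, $\epsilon_0(n)=\epsilon_*(n)$.
\end{conjecture}

This would give $\epsilon_0(4)=1-1/\sqrt3$ and $n(1-\epsilon_0(n))\to2$. We have
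not been able to prove it. Our argument uses that a counterexample would have
$n+1$ eigenvalues near $n$, which is not true of these products. There is also a
close competitor. The product $S^3\times S^{n-3}$ with $R=n(n-1)$, and with Ricci
curvature $n-3$ on the second factor, has volume ratio tending to
$2\sqrt{\pi/e}\,(3/5)^{3/2}\approx0.9993$. So a proof of the conjecture would have
to be very nearly sharp on this second family as well.

\end{document}
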